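\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}

\title{Free solvable $\Q$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that free solvable $\Q$-groups of every derived length are residually torsion-free nilpotent, and we describe them by means of a Magnus embedding. For derived length two both statements were obtained by Ledlie in 1971. Solvability refers here to series of ideals. We also show that, from derived length three on, residual torsion-free nilpotence fails when only the usual solvability law is imposed.
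\end{abstract}
\maketitle

\section{Introduction}

A group is called a \textit{$\Q$-group} if each of its elements has exactly one $m$th root for every $m\geq 1$. Baumslag \cite{Ba60}, who used the name $\mathcal D$-groups, constructed the free $\Q$-group $F^{\Q}(X)$ on a set $X$. He conjectured that it is residually torsion-free nilpotent, and this was proved by Jaikin-Zapirain \cite{Ja24}.

The corresponding problem for solvable groups has a long history too. Free solvable groups are residually torsion-free nilpotent \cite{Gr57}, and they are described by the Magnus embedding \cite{Ma39, RS70}. Ledlie \cite{Le71} proved the analogues of both facts for free metabelian $\Q$-groups. Later, Myasnikov and Remeslennikov asked for a description of tensor completions relative to the varieties of solvable groups \cite[Section 9, Question 3]{MR96}. To our knowledge, Ledlie's theorems have not been extended to any derived length greater than two. They do not follow from \cite{Ja24}, since residual nilpotence is not inherited by quotients. In this article we treat all derived lengths.

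An \textit{ideal} of a $\Q$-group $G$ is a normal subgroup $N$ for which $G/N$ is a $\Q$-group. Put $G^{[0]}=G$, and let $G^{[n+1]}$ be the smallest ideal of $G$ that contains $[G^{[n]},G^{[n]}]$. Thus $G^{[n]}=1$ exactly when $G$ has a series of ideals of length $n$ with abelian factors. The \textit{free solvable $\Q$-group} of derived length $n$ on $X$ is
\[S_n(X)=F^{\Q}(X)/F^{\Q}(X)^{[n]}.\]

\begin{teo}\label{main}
For every set $X$ and every $n\geq 1$, the group $S_n(X)$ is residually torsion-free nilpotent. More precisely, if $\fl$ is the free solvable Lie $\Q$-algebra of derived length $n$ on $X$, then $x\mapsto e^x$ extends to an embedding
\[S_n(X)\longrightarrow \varprojlim_c\, \exp(\fl/\gamma_c\fl).\]
\end{teo}

The group $S_1(X)$ is the $\Q$-vector space with basis $X$. Our second result constructs each of the remaining groups from the previous one.

\begin{teo}\label{magnus}
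Let $n\geq 1$ and $G=S_n(X)$. Let $\Pi$ be the subring of the Ore division ring of fractions of $\Q G$ generated by $\Q G$ and the elements
\[(1+g+\dots+g^{m-1})^{-1}\qquad (g\in G,\ m\geq 1).\]
Denote by $\Pi^{(X)}$ the free left $\Pi$-module with basis $\{e_x : x\in X\}$ and by $\partial:\Pi^{(X)}\to \Pi$ the $\Pi$-linear map with $\partial e_x=x-1$. Then $x\mapsto (e_x,x)$ extends to an isomorphism
\[S_{n+1}(X)\cong\{(v,g)\in \Pi^{(X)}\rtimes G:\ \partial v=g-1\}.\]
\end{teo}

\begin{cor}\label{wp}
The group $S_n(X)$ is bi-orderable, and $X$ generates in it an ordinary free solvable group of derived length $n$. If $X$ is finite, there is an algorithm that decides whether an expression built from $X$ by products and rational powers is trivial in $S_n(X)$.
\end{cor}

There is a second candidate for a free solvable $\Q$-group. Let $T_n(X)$ be the quotient of $F^{\Q}(X)$ by the ideal generated by its ordinary $n$th derived subgroup. It is the free object among the $\Q$-groups that have derived length at most $n$ as abstract groups, and it maps onto $S_n(X)$. The two candidates agree precisely in the range covered by Ledlie.

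\begin{teo}\label{law}
Let $|X|\geq 2$ and $n\geq 1$.
\begin{enumerate}
\item The largest residually torsion-free nilpotent quotient of $T_n(X)$ is $S_n(X)$.
\item The map $T_n(X)\to S_n(X)$ is injective if and only if $n\leq 2$.
\end{enumerate}
In particular, $T_n(X)$ is residually torsion-free nilpotent if and only if $n\leq 2$.
\end{teo}

So the question of residual torsion-free nilpotence is settled for both notions of solvability. Theorem \ref{magnus} answers the question of Myasnikov and Remeslennikov for free solvable groups, exponents in $\Q$ and series of ideals. We do not consider other rings of exponents, and we do not describe the kernel of $T_n(X)\to S_n(X)$.

An abelian ideal of a $\Q$-group, with quotient $G$, is a module over the ring obtained from $\Q G$ by formally inverting all the elements $1+g+\dots+g^{m-1}$. This ring was studied by Casacuberta and Peschke \cite{CP93}. For abelian $G$ it is an ordinary ring of fractions, which is why the metabelian case is accessible. In general it is a universal localization, and such localizations of a domain may have zero divisors. The main work is to show that, for $G=S_n(X)$, it embeds in a division ring (Theorem \ref{ring}). The idea of deducing the injectivity of a group homomorphism from the torsion-freeness of a module with respect to a division ring comes from \cite{Ja24}. We obtain the torsion-freeness by arguments in the spirit of the work of McConnell and Pettit \cite{MP88} and Brookes and Groves \cite{BG00} on crossed products, together with a compactness argument of Bieri and Strebel \cite{BS80}.

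Section \ref{prelim} collects notation and classical results. In Section \ref{tightsect} we introduce tight series and prove the embedding theorem for the localized group algebra. The results stated above are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $[a,b]=aba^{-1}b^{-1}$, and $G^{(n)}$ is the $n$th derived subgroup of $G$. Modules are left modules unless the contrary is stated, and abelian normal sections of a group are modules via conjugation. The letter $k$ stands for $\Q$ or $\C$. For $g\in G$ and $m\geq 1$ we put
\[\sigma_m(g)=1+g+\dots+g^{m-1}\in kG.\]

\subsection{$\Q$-groups}
In a $\Q$-group the powers $g^q$ are defined for all $q\in\Q$, and $g^{\Q}$ denotes the subgroup that they form. Uniqueness of roots has the following consequences, which we use without comment. An element that commutes with $g$ commutes with $g^{\Q}$. Homomorphisms between $\Q$-groups preserve rational powers, and their kernels are ideals. Two homomorphisms from a quotient of $F^{\Q}(X)$ to a $\Q$-group are equal if they agree on $X$.

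\begin{pro}[Malcev; see {\cite[Chapter 10]{Kh98}}]\label{malcev}
The functor $\exp$ is an equivalence between nilpotent Lie $\Q$-algebras and nilpotent $\Q$-groups. If $Q=\exp\fq$, then $Q^{(j)}=\exp\fq^{(j)}$ for all $j$. In particular, $Q^{(j)}$ is an ideal and $Q^{[j]}=Q^{(j)}$.
\end{pro}

Roots are unique in a torsion-free nilpotent group. Hence every torsion-free nilpotent quotient of a $\Q$-group is a $\Q$-group.

\subsection{Local modules}
A left or right $G$-module is \textit{local} if every $\sigma_m(g)$ acts bijectively on it. Taking $g=1$, we see that a local module is a $\Q$-vector space. A $\C G$-module is local if and only if $g-\zeta$ acts bijectively for all $g\in G$ and all roots of unity $\zeta\neq1$. The following fact is well known (compare \cite{CP93}).

\begin{lem}\label{ext}
Let $1\to V\to E\to G\to 1$ be an extension in which $V$ is abelian and $G$ is a $\Q$-group. Then $E$ is a $\Q$-group if and only if $V$ is local.
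\end{lem}

\begin{proof}
Let $x\in E$ have image $g\in G$. For $v\in V$ we have $(vx)^m=(\sigma_m(g)v)\,x^m$. So the $m$th power map sends $Vx$ bijectively onto $Vx^m$ if and only if $\sigma_m(g)$ is bijective on $V$. The $m$th power map of $G$ is a bijection, and the lemma follows.
\end{proof}

Let $\Pi_k(G)$ be the $k$-algebra obtained from $kG$ by adjoining, universally, an inverse of each $\sigma_m(g)$. Its modules are the local $kG$-modules, and $\Pi_{\C}(G)=\C\otimes_{\Q}\Pi_{\Q}(G)$. The map $kG\to\Pi_k(G)$ is an epimorphism of rings. Therefore $kG$-linear maps between local modules are $\Pi_k(G)$-linear, and $\Pi_k(G)\otimes_{kG}M\cong M$ for every local module $M$. Both the augmentation $kG\to k$ and the anti-automorphism $g\mapsto g^{-1}$ extend to $\Pi_k(G)$.

\subsection{Division rings of fractions}\label{ore}
We refer to \cite[Chapter 13]{Pa77} for this material. Suppose that $G$ has a finite subnormal series with torsion-free abelian factors. Then $kG$ is an Ore domain, and we denote its division ring of fractions by $\D_G$. We have $\D_H\subseteq\D_G$ for $H\leq G$. If $N$ is normal in $H$, then $kN\setminus\{0\}$ is an Ore set in $kH$, and the corresponding localization is the crossed product
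\[\D_N*(H/N)=\bigoplus_{hN\in H/N}\D_N\, h\ \subseteq\ \D_G.\]

If $G$ is also bi-ordered, then $\D_G$ embeds in the Malcev--Neumann division ring of series on $G$ with well-ordered support. The elements of $\D_N h$ are supported on $Nh$. Taking the least element of the support gives a homomorphism
\[\ell:\D_G^{\times}\longrightarrow G\]
which is the identity on $G$ and maps $\D_N^\times$ into $N$.

\subsection{Three facts about group algebras}

\begin{pro}[Jennings; see {\cite[Chapter VI]{Pa79}}]\label{jennings}
If $G$ is residually torsion-free nilpotent and $I$ is the augmentation ideal of $\Q G$, then $\bigcap_c I^c=0$.
\end{pro}

\begin{pro}[Magnus \cite{Ma39}]\label{classical}
Let $F_0$ be the ordinary free group on $X$ and $R$ a normal subgroup. The homomorphism $F_0\to \Z[F_0/R]^{(X)}\rtimes F_0/R$ given by $x\mapsto(e_x,xR)$ has kernel $[R,R]$.
\end{pro}

\begin{lem}\label{coprime}
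Let $A$ be a torsion-free abelian group and $A_1,A_2\leq A$ with $A_1\cap A_2=1$. Let $0\neq\beta_1\in kA_1$ and $\beta_2\in kA_2$, and let $M$ be a flat $kA$-module. If $m\in M$ and $\beta_1m\in\beta_2M$, then $m\in\beta_2M$.
\end{lem}

\begin{proof}
The ring $kA$ is free over $kA_1\otimes_k kA_2$. Hence $kA/\beta_2kA$ is free over the domain $kA_1$, and $\beta_1$ acts injectively on it. By flatness, $\beta_1$ acts injectively on $(kA/\beta_2kA)\otimes_{kA}M=M/\beta_2M$.
\end{proof}

\section{Localizing the group algebra of a group with a tight series}\label{tightsect}

Let $G$ be a $\Q$-group and let
\[G=G_0\geq G_1\geq\dots\geq G_n=1\qquad(n\geq1)\]
be a series of ideals with abelian factors $V_j=G_j/G_{j+1}$. By Lemma \ref{ext}, each $V_j$ is a $\Q[G/G_j]$-module. We call the series \textit{tight} if the following three conditions hold.
\begin{enumerate}
\item[(T1)] The group $G$ is bi-orderable.
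\item[(T2)] Each $V_j$ is a torsion-free $\Q[G/G_j]$-module.
\item[(T3)] If $j\leq n-2$, $s,t\in G_j$ and $[s,t]\in G_{j+2}$, then the images of $s$ and $t$ in $V_j$ are linearly dependent over $\Q$.
\end{enumerate}
Condition (T2) is the one that defines the rigid groups of \cite{MR10}. Throughout this section we fix a tight series and a bi-order on $G$, and we put $A=G_{n-1}$. Our goal is the following theorem.

\begin{teo}\label{ring}
Let $G$ be a $\Q$-group with a tight series, and let $\Pi=\Pi_k(G)$.
\begin{enumerate}
\item The natural map $\Pi\to\D_G$ is injective.
\item The left $kA$-module $\Pi$ is flat.
\item $\Tor_i^{kG}(k,\Pi)=0=\Tor_i^{kG}(\Pi,k)$ for all $i\geq1$.
\end{enumerate}
\end{teo}

All three statements descend from $\C$ to $\Q$. So we take $k=\C$ for the rest of the section.

\subsection{Elementary properties}

\begin{lem}\label{centralizer}
If $g\in G\setminus A$, then the centralizer of $g$ in $G$ is $g^{\Q}$.
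\end{lem}

\begin{proof}
Let $g\in G_j\setminus G_{j+1}$, so that $j\leq n-2$, and let $h$ commute with $g$. Then $h-1$ kills the image of $g$ in $V_j$, and $h\in G_j$ by (T2). By (T3), $h'=hg^{-q}$ lies in $G_{j+1}$ for some $q\in\Q$. If $h'\in G_i\setminus G_{i+1}$ for some $i>j$, then $g-1$ kills the image of $h'$ in $V_i$, contrary to (T2). Hence $h'=1$.
\end{proof}

\begin{lem}\label{far}
Let $i\leq n-1$ and $g\in G\setminus G_i$, and let $Z$ be a finitely generated subgroup of $V_i$. Then $Z\cap g^LZ=0$ for all large $L$.
\end{lem}

\begin{proof}
The element $g$ has infinite order in $G/G_i$. By (T2), $Z$ generates a finitely generated torsion-free module over the principal ideal domain $\Q[g^{\pm1}]$. This module is free. With respect to a basis, the coordinates of the elements of $Z$ involve only finitely many powers of $g$, and the lemma follows.
\end{proof}

\subsection{Invariant left ideals}
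In the next two lemmas we fix $i\leq n-2$ and put $N=G_{i+1}$ and $K=\D_N$. For a subgroup $Z\leq V_i$ we consider the crossed product $K*Z=\bigoplus_{z\in Z}K\tilde z$, where $\tilde z\in G_i$ is a lift of $z$. The support of an element of $K*Z$ is regarded as a finite subset of $Z$.

\begin{lem}\label{nofinite}
If $Z\leq V_i$ has rank at least two, then every $K*Z$-module of finite dimension over $K$ is zero.
\end{lem}

\begin{proof}
Suppose that $Y$ is such a module of dimension $r\geq1$, and let $H\leq G_i$ be the preimage of $Z$. Write a $K$-basis of $Y$ as a column $y$, and define $M_h\in\GL_r(K)$ by $hy=M_hy$ for $h\in H$. Then
\[M_{hh'}=(hM_{h'}h^{-1})M_h,\qquad M_\nu=\nu\cdot\mathrm{Id}\quad(\nu\in N).\]
The homomorphism $K^\times\xrightarrow{\ell}N\to V_{i+1}$ has abelian target. Composing it with the Dieudonn\'e determinant, we obtain an $H$-equivariant homomorphism $\delta:\GL_r(K)\to V_{i+1}$. Put $f(h)=\frac1r\delta(M_h)$. Then $f(hh')=f(h)+hf(h')$, and $f$ restricts on $N$ to the projection onto $V_{i+1}$.

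Regard $V_{i+1}$ as a normal subgroup of $H/G_{i+2}$. The two properties of $f$ say that $h\mapsto f(h)^{-1}h$ is a homomorphism $H\to H/G_{i+2}$ which kills $N$. Its image is therefore abelian, and it maps onto $Z$. This contradicts (T3).
\end{proof}

\begin{lem}\label{twopoly}
Let $Z=Z_1\oplus Z_2$ be a finitely generated subgroup of $V_i$, and let $\lambda_1\in K*Z_1$ and $\lambda_2\in K*Z_2$ be non-zero. Then the left ideal $J$ of $K*Z$ generated by $\lambda_1$ and $\lambda_2$ is the whole ring.
\end{lem}

\begin{proof}
We use induction on the rank of $Z$. If $Z_a=0$ for some $a\in\{1,2\}$, then $\lambda_a$ is a unit. So we assume that $Z_1$ and $Z_2$ are both non-zero.

Let $\chi:Z\to\R$ be a non-zero homomorphism. Put $Z_a'=Z_a\cap\ker\chi$ and $Z'=Z_1'\oplus Z_2'$, and note that $Z'$ has smaller rank than $Z$. After multiplying $\lambda_a$ on the left by a suitable $\tilde z$ with $z\in Z_a$, we can write $\lambda_a=\lambda_a'+\lambda_a''$, where $0\neq\lambda_a'\in K*Z_a'$ and $\chi$ is negative on the support of $\lambda_a''$. By induction, $\mu_1\lambda_1'+\mu_2\lambda_2'=1$ for some $\mu_1,\mu_2\in K*Z'$. Hence $J$ contains an element $1-\rho$ such that $\chi$ is negative on the support of $\rho$.

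Fix a Euclidean inner product on $Z\otimes\R$. The unit sphere is compact. So there are $\varepsilon>0$ and finitely many elements $1-\rho_1,\dots,1-\rho_s\in J$ with the following property: for each unit vector $\xi$ there is an index $b$ such that $\langle\xi,w\rangle\leq-\varepsilon$ for all $w$ in the support of $\rho_b$. Let $D$ bound the norms of the elements of all these supports.

Take $z\in Z$ with $|z|>D^2/2\varepsilon$, and choose $b$ for $\xi=z/|z|$. Then $\tilde z\equiv\tilde z\rho_b$ modulo $J$. The support of $\tilde z\rho_b$ consists of elements $z+w$ with
\[|z+w|^2\leq|z|^2-2\varepsilon|z|+D^2<|z|^2.\]
Since $Z$ is discrete, it follows that $(K*Z)/J$ is spanned over $K$ by the finitely many $\tilde z$ with $|z|\leq D^2/2\varepsilon$. It is zero by Lemma \ref{nofinite}.
\end{proof}

\begin{pro}\label{invariant}
Let $1\leq j\leq n-1$ and $g\in G\setminus G_j$. If $J$ is a non-zero left ideal of $\C G_j$ with $gJg^{-1}=J$, then $J\cap\C A\neq0$.
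\end{pro}

\begin{proof}
It is enough to show that, for $j\leq i\leq n-2$, the condition $J\cap\C G_i\neq0$ implies $J\cap\C G_{i+1}\neq0$. Let $0\neq\lambda_1\in J\cap\C G_i$, and let $Z_1\leq V_i$ be generated by the image of the support of $\lambda_1$. By Lemma \ref{far} we can choose $L$ such that $Z_2=g^LZ_1$ meets $Z_1$ trivially. Put $\lambda_2=g^L\lambda_1g^{-L}\in J$. Lemma \ref{twopoly} provides $\mu_1,\mu_2\in\D_{G_{i+1}}*V_i$ with $\mu_1\lambda_1+\mu_2\lambda_2=1$. Choose $0\neq\nu\in\C G_{i+1}$ such that $\nu\mu_1,\nu\mu_2\in\C G_i$. Then $\nu=\nu\mu_1\lambda_1+\nu\mu_2\lambda_2\in J$.
\end{proof}

\subsection{Modules generated by eigenvectors}
The next result is the central step in the proof of Theorem \ref{ring}.

\begin{pro}\label{eigen}
Let $g\in G\setminus A$, $C=g^{\Q}$ and $\zeta\in\C^\times$. Let $Y$ be a $\C G$-module and $T=\{t\in Y:gt=\zeta t\}$. Assume that $\beta t\neq0$ whenever $0\neq\beta\in\C A$ and $0\neq t\in T$. Then the natural map $\C G\otimes_{\C C}T\to Y$ is injective.
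\end{pro}

\begin{proof}
Let $g\in G_j\setminus G_{j+1}$, and let $\bar g$ be its image in $V_j$. Put $N=G_{j+1}$ and $K=\D_N$. Since $N\cap C=1$, the module $\C G\otimes_{\C C}T$ is free over $\C N$. So it embeds in its localization
\[\I=\bigl(K*(G/N)\bigr)\otimes_{\C C}T=\bigoplus_{hNC\in G/NC}Kh\otimes_{\C}T.\]
Suppose that the map in the statement has a non-zero kernel $U$. Its localization $U'$ is a non-zero $K*(G/N)$-submodule of $\I$, and every element of $U'$ is carried into $U$ by some non-zero element of $\C N$. Put $\I_0=(K*V_j)\otimes_{\C C}T$. Then $\I$ is the direct sum of the $K*V_j$-submodules $h\I_0$, where $h$ runs over a transversal of $G_j$ in $G$.

\begin{claim}\label{cl1}
We have $U'\cap\I_0\neq0$.
\end{claim}

\begin{proof}
For $x\in G_j\setminus N$, write $K[x]=\bigoplus_{a\geq0}Kx^a$. If $h\in G_j$ and $t\in T$, then $[g,h]\in N$, and so the $K$-line spanned by $h\otimes t$ is $g$-invariant. Hence every element of $\I_0$ lies in a finite-dimensional $g$-invariant $K$-subspace, and is killed by a non-zero element of $K[g]$.

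On the other hand, $\I_0$ is graded by the vector space $V_j/\Q\bar g$, with homogeneous components $Kh\otimes_{\C}T$. If the image of $x$ in $V_j/\Q\bar g$ is non-zero, we order this space and compare top components. This shows that the non-zero elements of $K[x]$ act injectively on $\I_0$. By (T2), this applies to $x=hgh^{-1}$ for every $h\notin G_j$.

Conjugating these two observations, we obtain the following. Every element of $h\I_0$ is killed by a non-zero element of $K[hgh^{-1}]$, and such an element acts injectively on $h'\I_0$ if $h'G_j\neq hG_j$. Consequently, a non-zero element of $U'$ with as few non-zero components as possible has only one. A translate of it lies in $\I_0$.
\end{proof}

\begin{claim}\label{cl2}
There is a non-zero $t\in T$ such that $1\otimes t\in U'$.
\end{claim}

\begin{proof}
The set $K^\times G_j$ is a group. By Claim \ref{cl1}, $U'$ contains a non-zero element
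\[u=\sum_{a=1}^r\alpha_a\otimes t_a,\qquad\alpha_a\in K^\times G_j,\quad t_a\in T.\]
Choose it with $r$ minimal. Then the $r$ summands are linearly independent over $K$. Multiplying by $\alpha_1^{-1}$, we may assume that $\alpha_1=1$. The element
\[\zeta^{-1}gu-u=\sum_{a=2}^r(g\alpha_ag^{-1}-\alpha_a)\otimes t_a\]
belongs to $U'$, and $g\alpha_ag^{-1}-\alpha_a\in K\alpha_a$ for all $a$. By minimality this element is zero, and by independence every $\alpha_a$ commutes with $g$.

Conjugation by $g$ is therefore an order-preserving permutation of the Malcev--Neumann support of $\alpha_a$. This set is well-ordered, so the permutation is the identity. By Lemma \ref{centralizer}, the support lies in $C$. It also lies in a single coset of $N$, so it has only one element. Thus $\alpha_a\in\C^\times C$ for all $a$, and $u=1\otimes\sum_a\alpha_at_a$.
\end{proof}

Let $t$ be as in Claim \ref{cl2}. Then $\nu\otimes t\in U$ for some non-zero $\nu\in\C N$, so the annihilator $J$ of $t$ in $\C N$ is non-zero. As $t$ is an eigenvector of $g$, we have $gJg^{-1}=J$. By Proposition \ref{invariant}, $J\cap\C A\neq0$. This contradicts the hypothesis on $T$.
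\end{proof}

\subsection{The embedding of the localization}

\begin{proof}[Proof of Theorem \ref{ring}]
We say that a $\C G$-module $L$ is \textit{null} if $\Tor_i^{\C G}(W,L)=0$ for all $i\geq0$ and all local right $\C G$-modules $W$. Consider the left $\C G$-submodules $M$ of $\D_G$ such that
\[\C G\subseteq M,\qquad M\text{ is flat over }\C A,\qquad M/\C G\text{ is null}.\]
Flat modules and null modules are both closed under extensions and directed unions. By Zorn's lemma there is a maximal such $M$. We will show that it is local. Since the elements $\sigma_m(g)$ are invertible in $\D_G$, we only have to check that $M$ is closed under left multiplication by their inverses.

\begin{claim}
If $a\in A$ and $m\geq1$, then $\sigma_m(a)^{-1}M\subseteq M$.
\end{claim}

\begin{proof}
Let $\Sigma\subseteq\C A$ be the multiplicative set generated by all such $\sigma_m(a)$. It is invariant under conjugation by $G$, and $\C A$ is commutative. Hence $\Sigma$ is an Ore set in $\C G$, and $M'=\Sigma^{-1}M$ is a $\C G$-submodule of $\D_G$ which is flat over $\C A$. Every local right module $W$ is a module over the flat extension $\Sigma^{-1}\C G$ of $\C G$. Therefore
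\[\Tor_i^{\C G}(W,M'/M)\cong\Tor_i^{\Sigma^{-1}\C G}\bigl(W,\Sigma^{-1}(M'/M)\bigr)=0.\]
By maximality, $M'=M$.
\end{proof}

\begin{claim}
If $g\in G\setminus A$ and $\zeta\neq1$ is a root of unity, then $(g-\zeta)^{-1}M\subseteq M$.
\end{claim}

\begin{proof}
Put $Y=\D_G/M$, $C=g^{\Q}$ and $T=\{t\in Y:gt=\zeta t\}$. We must show that $T=0$.

We first verify the hypothesis of Proposition \ref{eigen}. Suppose that $t=y+M\in T$ is killed by a non-zero $\beta\in\C A$. Then $t$ is also killed by $\beta'=g^L\beta g^{-L}$ for every $L$. By Lemma \ref{far}, we can choose $L$ so that the supports of $\beta$ and $\beta'$ generate subgroups with trivial intersection. Now $\beta y$ and $\beta'y$ lie in $M$, and $\beta'(\beta y)=\beta(\beta'y)$. Lemma \ref{coprime} gives $\beta y\in\beta M$. Hence $y\in M$ and $t=0$.

Let $M'/M$ be the submodule of $Y$ generated by $T$. By Proposition \ref{eigen},
\[M'/M\cong\C G\otimes_{\C C}T.\]
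This module is free over $\C A$, because $A\cap C=1$. So $M'$ is flat over $\C A$. For a local right module $W$ we have
\[\Tor_i^{\C G}(W,M'/M)\cong\Tor_i^{\C C}(W,T).\]
The element $g-\zeta$ of the commutative ring $\C C$ acts bijectively on $W$ and as zero on $T$. Hence these groups vanish, and $M'/M$ is null. By maximality, $M'=M$ and $T=0$.
\end{proof}

The two claims show that $M$ is local, and so $\Pi\otimes_{\C G}M\cong M$. Since $\Pi$ is a local right module and $M/\C G$ is null, the map
\[\Pi=\Pi\otimes_{\C G}\C G\longrightarrow\Pi\otimes_{\C G}M\cong M\subseteq\D_G\]
is an isomorphism onto $M$. It is the natural map $\Pi\to\D_G$, so we obtain (1) and (2). The trivial right module $\C$ is also local. Thus $\Tor_i^{\C G}(\C,\Pi)\cong\Tor_i^{\C G}(\C,\C G)=0$ for $i\geq1$. The anti-automorphism $g\mapsto g^{-1}$ gives the other half of (3).
\end{proof}

\section{Proofs of the main results}\label{proofs}

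From now on $k=\Q$. We fix $X$ and abbreviate $F=F^{\Q}(X)$, $S_n=S_n(X)$ and $T_n=T_n(X)$.

\subsection{The Magnus embedding and residual nilpotence}
Theorems \ref{main} and \ref{magnus} are proved together. Consider the following statement.
\begin{enumerate}
\item[$(*_n)$] The group $S_n$ is residually torsion-free nilpotent, and the series formed by the ideals $F^{[j]}/F^{[n]}$, $0\leq j\leq n$, is tight.
\end{enumerate}
It is clear for $n=1$.

\begin{pro}\label{step}
If $(*_n)$ holds, then so do $(*_{n+1})$ and the conclusion of Theorem \ref{magnus} for $n$.
\end{pro}

\begin{proof}
Put $G=S_n$, $E=S_{n+1}$, $V=F^{[n]}/F^{[n+1]}$ and $A=F^{[n-1]}/F^{[n]}$. We write $\bar w$ for the image in $G$ of $w\in E$. By Theorem \ref{ring}(1), we may identify $\Pi_{\Q}(G)$ with the subring $\Pi$ of $\D_G$ described in Theorem \ref{magnus}. By Lemma \ref{ext}, $V$ is a $\Pi$-module, and $W\rtimes G$ is a $\Q$-group for every $\Pi$-module $W$.

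The homomorphism $F\to\Pi^{(X)}\rtimes G$ given by $x\mapsto(e_x,x)$ sends $F^{[n]}$ into an abelian group. So it kills $F^{[n+1]}$ and induces a homomorphism
\[\mu:E\longrightarrow\Pi^{(X)}\rtimes G,\qquad\mu(w)=(dw,\bar w).\]
Here $d(ww')=dw+\bar w\,dw'$. The homomorphisms $w\mapsto(\partial dw,\bar w)$ and $w\mapsto(\bar w-1,\bar w)$ from $E$ to $\Pi\rtimes G$ agree on $X$. Hence
\begin{equation}\label{fund}
\partial dw=\bar w-1\qquad(w\in E).
\end{equation}

\begin{claim}\label{inj}
The map $\mu$ is injective.
\end{claim}

\begin{proof}
Make $W=\Hom_{\Q}(\Pi,V)$ into a $\Pi$-module by $(\pi f)(\rho)=f(\rho\pi)$. The rule $v\mapsto(\rho\mapsto\rho v)$ embeds $V$ in $W$ as a submodule. By Theorem \ref{ring}(3),
\[H^2(G,W)\cong\Hom_{\Q}\bigl(\Tor_2^{\Q G}(\Pi,\Q),V\bigr)=0.\]
So the extension $E$ splits after it is pushed out along $V\to W$. This gives an embedding $\iota:E\to W\rtimes G$ of the form $\iota(w)=(\delta(w),\bar w)$. Let $\psi:\Pi^{(X)}\to W$ be the $\Pi$-linear map with $\psi(e_x)=\delta(x)$. The homomorphisms $\iota$ and $(\psi\rtimes\mathrm{id})\circ\mu$ agree on $X$, so they are equal. Hence $\mu$ is injective.
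\end{proof}

\begin{claim}
The image of $\mu$ consists of all pairs $(v,g)$ with $\partial v=g-1$.
\end{claim}

\begin{proof}
In view of \eqref{fund}, it is enough to show that $\ker\partial=d(V)$. The restriction of $d$ to $V$ is $\Q G$-linear, and so it is $\Pi$-linear. Thus $Q=\Pi^{(X)}/d(V)$ is a $\Pi$-module, and $d$ induces a derivation $G\to Q$. Let $I$ be the augmentation ideal of $\Q G$. The derivation corresponds to a $\Pi$-linear map
\[\theta:\Pi\otimes_{\Q G}I\longrightarrow Q,\qquad\theta(1\otimes(\bar w-1))=dw+d(V).\]
It is onto because $dx=e_x$. By \eqref{fund}, $\partial$ induces a map $Q\to\Pi$ whose composition with $\theta$ is the multiplication map $\Pi\otimes_{\Q G}I\to\Pi$. The kernel of the latter is $\Tor_1^{\Q G}(\Pi,\Q)=0$. Hence $Q\to\Pi$ is injective.
\end{proof}

These two claims give the conclusion of Theorem \ref{magnus}.

\begin{claim}\label{rtfn}
The group $E$ is residually torsion-free nilpotent.
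\end{claim}

\begin{proof}
Each $\sigma_m(g)$ is invertible modulo $I^c$. So the projection $\Q G\to\Q G/I^c$ extends to a ring homomorphism defined on $\Pi$. By Proposition \ref{jennings}, the intersection over $c$ of the kernels of these homomorphisms is an ideal of $\Pi$ which meets $\Q G$ trivially. Every non-zero element of $\Pi\subseteq\D_G$ has a non-zero left multiple in $\Q G$. Hence this ideal is zero.

Let $1\neq w\in E$. If $\bar w\neq1$, then $w$ survives in a torsion-free nilpotent quotient of $G$. Otherwise $dw\neq0$ by Claim \ref{inj}. In this case, for large $c$, the element $w$ has non-trivial image in
\[(\Q G/I^c)^{(X)}\rtimes(1+I/I^c),\]
which is a torsion-free nilpotent group.
\end{proof}

\begin{claim}
The series of $E$ is tight.
\end{claim}

\begin{proof}
Residually torsion-free nilpotent groups are bi-orderable, so (T1) follows from Claim \ref{rtfn}. The only new case of (T2) concerns $V$, which embeds in $\D_G^{(X)}$.

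The only new case of (T3) concerns commuting elements $s,t\in E$ with $\bar s,\bar t\in A$. Suppose that $\bar s$ and $\bar t$ are linearly independent. From $d(st)=d(ts)$ we get
\[(\bar t-1)\,ds=(\bar s-1)\,dt.\]
By Theorem \ref{ring}(2) and Lemma \ref{coprime}, $ds=(\bar s-1)v$ for some $v\in\Pi^{(X)}$. Then \eqref{fund} gives $\bar s-1=(\bar s-1)\partial v$, and so $\partial v=1$. This is impossible, because the augmentation $\Pi\to\Q$ vanishes on the image of $\partial$.
\end{proof}

We have established $(*_{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{magnus}]
Proposition \ref{step} and induction give Theorem \ref{magnus} and the first assertion of Theorem \ref{main}. By Proposition \ref{malcev}, $x\mapsto e^x$ extends to compatible homomorphisms $S_n\to\exp(\fl/\gamma_c\fl)$. A torsion-free nilpotent quotient of $S_n$ has the form $\exp\fq$, where $\fq$ is nilpotent and $\fq^{(n)}=0$. So the projection onto it factors through $\exp(\fl/\gamma_c\fl)$ for some $c$. This proves the second assertion.
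\end{proof}

\begin{proof}[Proof of Corollary \ref{wp}]
Bi-orderability is part of $(*_n)$. Let $F_0$ be the ordinary free group on $X$. The kernel of $F_0\to S_1$ is $F_0^{(1)}$. If the kernel of $F_0\to S_n$ is $F_0^{(n)}$, then Theorem \ref{magnus} and Proposition \ref{classical} show that the kernel of $F_0\to S_{n+1}$ is $F_0^{(n+1)}$.

Now let $X$ be finite. The $\Q$-groups form a variety of algebras defined by a recursive set of identities. So the expressions that are trivial in $F$ can be enumerated. The ideal $F^{[j+1]}$ is the closure of the set of commutators of elements of $F^{[j]}$ under products, inverses, conjugation and the rule that passes from $u^mv^{-m}$ to $uv^{-1}$. By induction, the expressions that are trivial in $S_n$ can be enumerated. By Theorem \ref{main}, the non-trivial ones can be enumerated by computing in the finite-dimensional Lie algebras $\fl/\gamma_c\fl$.
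\end{proof}

\subsection{The solvability law}
The following example separates the two notions of solvability.

\begin{pro}\label{example}
Let $|X|\geq2$ and $n\geq3$. There exist a $\Q$-group $E_n$, having a normal series of length $n$ with torsion-free abelian factors, and a homomorphism $f_n:F\to E_n$ such that $f_n(F^{[n]})\neq1$.
\end{pro}

\begin{proof}
We begin with $n=3$. Let $C=\{t^q:q\in\Q\}$ and $\Lambda=\Q C$. Let $H_+$ and $H_-$ be the fields of series $\sum a_qt^q$, with $a_q\in\Q$, whose supports are well-ordered by $<$ and by $>$, respectively. Both are local $\Lambda$-modules. The coefficientwise product $h_+\odot h_-$ of $h_+\in H_+$ and $h_-\in H_-$ has finite support. So $\odot$ is a $C$-equivariant bilinear map $H_+\times H_-\to\Lambda$.

Let $U$ be another copy of $H_+$, and write $u\mapsto\bar u$ for the projection onto $B=U/\Lambda$. Let $C$ act diagonally on $\bigwedge^2_{\Q}B$, and let $V$ be the localization of this $\Lambda$-module at the multiplicative set generated by all the $\sigma_m(t^q)$. On
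\[\fn=H_+\oplus H_-\oplus U\oplus V\]
define an alternating bracket by
\[[h_+,h_-]=h_+\odot h_-\in\Lambda\subseteq U,\qquad[u,u']=\bar u\wedge\bar u'\in V,\]
all other brackets between the summands being zero. The values of the bracket lie in the subspace $\Lambda\oplus V$ of $U\oplus V$, which is central. So $\fn$ is a Lie algebra of class two, and $C$ acts on it by automorphisms. Let $N$ be the set $\fn$ with the product $a\cdot b=a+b+\frac12[a,b]$. Its group commutator is the bracket. Put $E_3=N\rtimes C$.

The subgroup $N$ acts trivially on the factors of the normal series $N\geq U\oplus V\geq V\geq0$, and these factors are local $C$-modules. Three applications of Lemma \ref{ext} show that $E_3$ is a $\Q$-group. The series $E_3\geq N\geq\Lambda\oplus V\geq0$ has torsion-free abelian factors.

Choose distinct $x,y\in X$. Define $f_3$ by sending $x$ to $t\in C$, $y$ to $(1,t)\in H_+\oplus H_-$, and the other generators to the identity. Modulo the centre of $N$, the elements $z=[x,y]$ and $x^2zx^{-2}$ are sent to
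\[(t-1,\ t^2-t)\qquad\text{and}\qquad(t^3-t^2,\ t^4-t^3).\]
Their commutator is therefore sent to
\[(t-1)\odot(t^4-t^3)-(t^3-t^2)\odot(t^2-t)=t^2\in U.\]
Conjugating by $x^{-2}$, we find $a\in F^{(2)}$ whose image is the constant series $1\in U$, which we denote by $\delta$.

Let $u=(1+t)^{-1}\delta\in U$. Since $t\bar u=-\bar u$, we have $[u,tu]=0$, and so $(u\cdot t)^2=\delta\cdot t^2$ in $E_3$. Hence $f_3$ sends
\[w=(ax^2)^{1/2}x^{-1}\]
to $u$. As $a\in F^{[2]}$ and $F/F^{[2]}$ has unique roots, $w\in F^{[2]}$. It follows that $[w,x^{1/2}wx^{-1/2}]$ belongs to $F^{[3]}$. It is sent to the image in $V$ of
\[\omega=\bar u\wedge t^{1/2}\bar u.\]

The elements $t^q\bar u$ with $0\leq q<1$ are linearly independent in $B$, because the series $t^qu$ have disjoint infinite supports. Therefore the elements $t^q\omega$ with $0\leq q<1/2$ are linearly independent. Moreover, $t^{1/2}\omega=\omega$. So the annihilator of $\omega$ is $(t^{1/2}-1)\Lambda$, which lies in the augmentation ideal. It contains no product of elements $\sigma_m(t^q)$, and thus $\omega$ has non-zero image in $V$. This completes the case $n=3$.

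Suppose that $E_n$ and $f_n$ have been constructed, and let $\D=\D_{E_n}$. By Lemma \ref{ext}, $E_{n+1}=\D^{(X)}\rtimes E_n$ is a $\Q$-group, and it has a series of the required kind. Define $f_{n+1}(x)=(e_x,f_n(x))$ for $x\in X$. The ordinary free group on $X$ is not solvable, so its map to $E_n$ has a non-trivial kernel $R$. By Proposition \ref{classical}, an element $r\in R\setminus[R,R]$ is sent by $f_{n+1}$ to a non-zero vector $v\in\D^{(X)}$. Take $w\in F^{[n]}$ with $h=f_n(w)\neq1$. Then $[w,[w,r]]$ lies in $F^{[n+1]}$ and is sent to $(h-1)^2v\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
If $Q$ is a torsion-free nilpotent quotient of $T_n$, then $Q^{[n]}=Q^{(n)}=1$ by Proposition \ref{malcev}. So $T_n\to Q$ factors through $S_n$. Together with Theorem \ref{main}, this proves (1).

Clearly $T_1=S_1$. Let $N$ be the set of elements of $T_2$ that have a positive power in $[T_2,T_2]$. It is a normal subgroup with torsion-free divisible abelian quotient, so it is an ideal. It is abelian, because roots of commuting elements commute. Hence $T_2^{[2]}=1$ and $T_2=S_2$.

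Finally, let $n\geq3$. The group $E_n$ of Proposition \ref{example} has derived length at most $n$, so $f_n$ factors through $T_n$. It does not factor through $S_n$. Hence $T_n\to S_n$ is not injective.
\end{proof}

\begin{thebibliography}{MR96}

\bibitem[Ba60]{Ba60} G. Baumslag, Some aspects of groups with unique roots, \textit{Acta Math.} 104 (1960), 217--303.

\bibitem[BS80]{BS80} R. Bieri and R. Strebel, Valuations and finitely presented metabelian groups, \textit{Proc. London Math. Soc.} (3) 41 (1980), 439--464.

\bibitem[BG00]{BG00} C. J. B. Brookes and J. R. J. Groves, Modules over crossed products of a division ring by a free abelian group I, \textit{J. Algebra} 229 (2000), 25--54.

\bibitem[CP93]{CP93} C. Casacuberta and G. Peschke, Localizing with respect to self-maps of the circle, \textit{Trans. Amer. Math. Soc.} 339 (1993), 117--140.

\bibitem[Gr57]{Gr57} K. W. Gruenberg, Residual properties of infinite soluble groups, \textit{Proc. London Math. Soc.} (3) 7 (1957), 29--62.

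\bibitem[Ja24]{Ja24} A. Jaikin-Zapirain, Free $\Q$-groups are residually torsion-free nilpotent, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 57 (2024); arXiv:2212.00402.

\bibitem[Kh98]{Kh98} E. I. Khukhro, \textit{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem[Le71]{Le71} J. F. Ledlie, Representations of free metabelian $\mathcal D_\pi$-groups, \textit{Trans. Amer. Math. Soc.} 153 (1971), 307--346.

\bibitem[Ma39]{Ma39} W. Magnus, On a theorem of Marshall Hall, \textit{Ann. of Math.} (2) 40 (1939), 764--768.

\bibitem[MP88]{MP88} J. C. McConnell and J. J. Pettit, Crossed products and multiplicative analogues of Weyl algebras, \textit{J. London Math. Soc.} (2) 38 (1988), 47--55.

\bibitem[MR96]{MR96} A. Myasnikov and V. Remeslennikov, Exponential groups 2: Extensions of centralizers and tensor completion of CSA groups, \textit{Internat. J. Algebra Comput.} 6 (1996), 687--711. Numbering as in arXiv:math/9507203.

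\bibitem[MR10]{MR10} A. Myasnikov and N. Romanovskiy, Krull dimension of solvable groups, \textit{J. Algebra} 324 (2010), 2814--2831.

\bibitem[Pa79]{Pa79} I. B. S. Passi, \textit{Group rings and their augmentation ideals}, Lecture Notes in Math. 715, Springer, 1979.

\bibitem[Pa77]{Pa77} D. S. Passman, \textit{The algebraic structure of group rings}, Wiley, 1977.

\bibitem[RS70]{RS70} V. N. Remeslennikov and V. G. Sokolov, Some properties of a Magnus embedding, \textit{Algebra and Logic} 9 (1970), 342--349.

\end{thebibliography}

\end{document}
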